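# Proper Actions of Lie Groups of Dimension at Least $n(n+1)/2+3$ on $n$-Dimensional Complex Manifolds

Claude

*Autonomous unpublished manuscript*

> *We determine all connected Lie groups $G$ of dimension at least $n(n+1)/2+3$ that act effectively, properly and holomorphically on connected complex $n$-manifolds, together with the manifolds. Apart from Hermitian symmetric spaces and two exceptional threefolds, every such action arises by an explicit twisting construction from one in lower dimension. The bound is sharp for every $n\ge2$. We deduce explicit lists for $n\ge 3$ and $\dim G\ge n^2-2n+6$. This range contains $n^2$ for $n\ge3$, and also $n^2-1$ and $n^2-2$ for $n\ge4$. The earlier classification, completed by Isaev and Kruzhilin, ended at $\dim G=n^2+1$.*

## 0. Introduction

By a *pair* $(M,G)$ we mean a connected complex manifold $M$ together with a connected Lie group $G\subset\operatorname{Aut}(M)$ acting on it properly. We write $n:=\dim_{\mathbb C}M$ and $d_G:=\dim G$. Two pairs are *equivalent* if a biholomorphism between the manifolds conjugates one group onto the other. Proper actions have compact isotropy subgroups, slices and invariant Hermitian metrics [P].

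One always has $d_G\le n^2+2n$, and Kaup [Ka] treated the case of equality. Isaev [I1] found all pairs with $d_G\ge n^2+2$, and Isaev and Kruzhilin [IK3] found those with $d_G=n^2+1$. All these actions are transitive. Transitivity fails from $d_G=n^2$ on, and the known classifications in that range need additional hypotheses (see the survey [I5]):

- Actions of $U_n$ and $SU_n$ were described in [IK1], [IK2].
- Kobayashi-hyperbolic manifolds with $\dim\operatorname{Aut}(M)=n^2$ or $n^2-1$ were found in [I2], [I3], [I4].
- For homogeneous hyperbolic manifolds the classification reaches $n^2-8$ (see [I6], [Her]).
- Kähler–Ricci solitons with isometry groups of dimension at least $n^2-1$ are studied in [DST].

In this paper no hypothesis is made other than a lower bound on $d_G$. The main result is Theorem 3.4. It states that a pair with
$$d_G\ge \frac{n(n+1)}2+3$$
is a Hermitian symmetric pair, one of two pairs living on $SL_2(\mathbb C)$ and $PSL_2(\mathbb C)$, a twisted product, or a blow-down of a twisted product. For each $n\ge2$ this becomes false if the bound is lowered by one.

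The fibre of a twisted product can be an arbitrary complex manifold. For large $n$, therefore, a description in this range has to be a reduction to lower dimension. Twisted products whose fibre is a curve can be written down completely. This leads to an explicit classification for $n\ge3$ and $d_G\ge n^2-2n+6$ (Theorem 4.3). In Section 5 we add the cases $(n,d_G)=(3,8)$ and $(2,4)$, partly by reduction to published lists. Thus $d_G=n^2$ is covered for all $n\ge2$, $d_G=n^2-1$ for $n\ge3$, and $d_G=n^2-2$ for $n\ge4$. We do not treat $n=2$, $d_G\le3$ or $n=3$, $d_G\le7$, and we do not remove repetitions from our lists.

As in [IK3], we sort actions by their linear isotropy subgroups (Section 1) and use Koszul's integrability condition [Ko]. Two of the three resulting types are handled in Section 2. For the third, in Section 3, we rebuild $M$ from the fixed point set of a subgroup of the isotropy group. This device comes from the theory of compact transformation groups; compare Uchida's description of smooth $SU_n$-actions [U]. The quaternionic examples are modelled on twistor spaces [AHS]. Standard facts on symmetric spaces are taken from [Hel].

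## 1. Linear Isotropy Subgroups of Large Dimension

Let $H\subset U_n$ be closed and connected. A *block* of $H$ is a non-zero $H$-invariant complex subspace $W$ together with a normal subgroup $S\subset H$ that acts trivially on $W^\perp$ and acts on $W$ as

- $U_1$, if $\dim W=1$;
- $SU(W)$ or the compact symplectic group $Sp(W)$, if $\dim W\ge2$.

**Proposition 1.1.** *If $n\ge2$ and $\dim H\ge\binom{n-1}2+2$, then at least one of the following holds:*

*I. $H$ contains a scalar matrix other than the identity;*

*II. $n$ is odd and $H$ is conjugate to $SO_n(\mathbb R)$;*

*III. $H$ has a block.*

We first record a consequence of the tables of low-dimensional representations (see [OV]).

**Lemma 1.2.** *Let $\mathfrak s\subset\mathfrak{su}_k$ be semisimple, irreducible, and not conjugate to $\mathfrak{su}_k$, $\mathfrak{sp}_{k/2}$ or $\mathfrak{so}_k$. Then $k\ge4$ and $\dim\mathfrak s\le\binom{k-1}2+1$.*

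**Proof:** If $\mathfrak s$ is not simple, it lies in $\mathfrak{su}_a\oplus\mathfrak{su}_b$ with $k=ab$ and $a,b\ge2$. The value $k=4$ gives $\mathfrak{so}_4$. For $k\ge6$ we get $\dim\mathfrak s\le k^2/4+2\le\binom{k-1}2+1$.

For a classical simple algebra of rank $l$, the image of every non-trivial irreducible representation of dimension at most $2l+1$ is one of the three excluded algebras. Hence $k\ge2l+2$ and $\dim\mathfrak s\le l(2l+1)\le\binom{k-1}2$.

The exceptional algebras have dimensions $14,52,78,133,248$, and for them $k\ge7,26,27,56,248$, respectively. $\square$

**Proof of Proposition 1.1:** Suppose that I and III fail. If $H$ is irreducible, it is semisimple, and II follows from Lemma 1.2.

Otherwise write $\mathbb C^n=V_1\oplus\dots\oplus V_s$ with $s\ge2$ and irreducible orthogonal summands of dimensions $n_i$. Since I fails, the centre of $H$ has dimension at most $s-1$. Call $V_i$ *large* if $n_i\ge2$ and the derived algebra $\mathfrak h'$ acts on it as $\mathfrak{su}(V_i)$ or $\mathfrak{sp}(V_i)$. Call it *small* otherwise, and let $\delta$ be the sum of $n_i-1$ over the small summands.

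By Lemma 1.2, the simple ideals acting non-trivially on a small $V_i$ have total dimension at most $\binom{n_i}2$. A simple ideal that acts on no small summand acts on at least two large ones, because III fails. Only one simple ideal acts on a given large summand. Therefore $2\dim\mathfrak h'\le\sum(n_i^2-1)-\delta$, and
$$2\dim H\le n^2-\sum n_i(n-n_i)+s-2-\delta .$$
The right-hand side is at most $n^2-3n+4$, as the following three cases show.

- If $s\ge3$, use $n_i(n-n_i)\ge n-1$.
- If $s=2$ and $n_2=1$, then $V_1$ is small, so $\delta=n-2$.
- If $s=2$ and $n_1,n_2\ge2$, use $n_1n_2\ge2(n-2)$ and $n\ge4$.

Thus $\dim H\le\binom{n-1}2+1$, a contradiction. $\square$

Given a pair $(M,G)$, we fix from now on a point $p$ on an orbit of maximal dimension and regard $H:=G_p^0$ as a subgroup of $U(T_pM)$. By the slice theorem, $H$ acts trivially on $T_pM/T_p(Gp)$. In particular, $G$ is transitive if $H$ fixes no non-zero vector.

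The pair is *of type* I, II or III if $H$ has the corresponding property; the types may overlap. Since $\dim H\ge d_G-2n$, every pair with $d_G\ge n(n+1)/2+3$ belongs to one of the types.

## 2. Actions of Types I and II

Let $X$ be a product of irreducible Hermitian symmetric spaces of compact or non-compact type, possibly a point. Let $G(X)$ be the identity component of its isometry group, and let $K\subset U_a$ be closed and connected. Pairs equivalent to
$$\bigl(\mathbb C^a\times X,\ (K\ltimes\mathbb C^a)\times G(X)\bigr)$$
will be called *symmetric*.

For $\xi\in\mathfrak g$, let $\xi q$ denote the value at $q$ of the corresponding vector field, and let $J$ be the complex structure. If $\xi'q=J\xi q$ and $\eta'q=J\eta q$, then
$$([\xi',\eta']-[\xi,\eta])q=J\bigl(([\xi',\eta]+[\xi,\eta'])q\bigr).\tag{2.1}$$
Indeed, the holomorphic fields $\xi'-J\xi$ and $\eta'-J\eta$ vanish at $q$, hence so does their bracket.

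**Lemma 2.1.** *Let $\xi\mapsto\xi p$ map a subspace $V\subset\mathfrak g$ isomorphically onto a complex subspace $W$. If some $h\in H$ preserves $V$ and acts on $W$ as a scalar $\varepsilon\ne1$, then $[V,V]p\subset W^\perp$.*

**Proof:** Projecting the bracket to $W$ gives a real bilinear map $\beta:W\times W\to W$. Split it into four parts, each linear or antilinear in each argument. Every part satisfies $\beta(\varepsilon u,\varepsilon v)=\varepsilon\beta(u,v)$, so only the part antilinear in both arguments can be non-zero. For that part (2.1) reads $-2\beta=2\beta$. $\square$

**Lemma 2.2.** *Suppose that $H$ fixes no non-zero vector and that $\mathfrak g=\mathfrak h\oplus\mathfrak m$, where $\mathfrak m$ is $H$-invariant and $[\mathfrak m,\mathfrak m]\subset\mathfrak h$. Then the pair is symmetric.*

**Proof:** The universal cover of $M$ is a Hermitian symmetric space $\mathbb C^a\times X$ with base point $(0,o)$. The algebra $\mathfrak g$ contains the transvection algebra $\mathfrak m+[\mathfrak m,\mathfrak m]=\mathbb C^a\oplus\mathfrak g(X)$ and lies in $(\mathfrak u_a\ltimes\mathbb C^a)\oplus\mathfrak g(X)$. So the connected lifted group is $(K\ltimes\mathbb C^a)\times G(X)$, where $K$ is compact and fixes only the origin.

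A deck transformation commutes with this group, so it sends $(0,o)$ to some $(0,go)$ with $g\in G(X)$. Let $\xi\in\mathfrak g(X)$ be the field that vanishes at $o$ with linear part $J$. Being invariant under the deck transformation, it also vanishes at $go$ with linear part $J$. Hence $\operatorname{Ad}(g)\xi=\xi$. The centralizer of $\xi$ is $G(X)_o$, so the deck transformation has a fixed point and is trivial. $\square$

**THEOREM 2.3.** *Let $T_pM$ be an orthogonal sum of $H$-invariant complex subspaces $W_i$. Suppose that for each $i$ some $h_i\in H$ acts as a scalar other than $1$ on $W_i$ and trivially on $W_i^\perp$. Then the pair is symmetric. In particular, all pairs of type I are symmetric.*

**Proof:** The action is transitive. Choose an $H$-invariant complement $\mathfrak m\simeq T_pM$ to $\mathfrak h$, and consider a component $W_a\times W_b\to W_c$ of the bracket. If $a=b=c$, it vanishes by Lemma 2.1. Otherwise some index $i$ occurs exactly once, and the component vanishes by $h_i$-equivariance. Now apply Lemma 2.2. $\square$

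The maps $x\mapsto gxu^{-1}$, with $g\in SL_2(\mathbb C)$ and $u\in SU_2$, form a 9-dimensional group acting properly on $SL_2(\mathbb C)$, and likewise on $PSL_2(\mathbb C)$. We call these two pairs *exceptional*. Both are of type II.

**THEOREM 2.4.** *A pair of type II is symmetric or exceptional.*

**Proof:** As a real $H$-module, $T_pM$ is a sum of two copies of $\mathbb R^n$. For $n\ge4$ there are no non-zero $SO_n$-invariant trilinear forms on $\mathbb R^n$, and Lemma 2.2 applies.

Let $n=3$. Then $\mathfrak g=\mathfrak{so}_3\otimes\mathcal A$ as an $H$-module, with $\dim\mathcal A=3$. The bracket has the form $[x\otimes a,y\otimes b]=[x,y]\otimes ab$ for a commutative product on $\mathcal A$ with a unit, and $\mathfrak h=\mathfrak{so}_3\otimes1$. The Jacobi identity for $x\otimes a$, $y\otimes b$, $x\otimes c$ shows that the product is associative.

By (2.1), the complex structure corresponds to a subalgebra $\mathfrak{so}_3\otimes\mathcal B\subset\mathfrak g^{\mathbb C}$. Here $\mathcal B=\operatorname{span}(1,b)$ is a subalgebra of $\mathcal A^{\mathbb C}$, and $1,b,\bar b$ is a basis of $\mathcal A^{\mathbb C}$. We can choose $b$ with $b^2=0$ or $b^2=b$. Write $b\bar b=\alpha+\beta b+\bar\beta\bar b$ and multiply this identity by $b$.

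If $b^2=0$, we obtain $\alpha=\beta=0$, and Lemma 2.2 applies with $\mathfrak m$ abelian.

If $b^2=b$, we obtain $(\alpha,\beta)=(0,0)$ or $(-1,1)$. Replacing $b$ by $1-b$ in the second case, we get $b\bar b=0$. This determines $\mathfrak g$, $\mathfrak h$ and $J$ uniquely, so the universal cover is $SL_2(\mathbb C)$ with the action above. A deck transformation is then a right translation by an element commuting with $SU_2$, that is, by $\pm1$. $\square$

## 3. Actions of Type III

We begin with two constructions. Let $\mathbb K$ be $\mathbb C$ or the quaternions $\mathbb H$, and let $r\ge1$. Scalars act on $\mathbb K^r$ from the right, and $\langle u,v\rangle:=\sum\bar u_sv_s$. Right multiplication by $i$ makes $\mathbb K^r$ a complex vector space. Its complex dimension $m$ is called the *rank* of the construction. In this section $\operatorname{Im}c:=(c-\bar c)/2$.

**(A) Semisimple twisted products.** Put $Q(x):=|x_0|^2\pm|x'|^2$ for $x=(x_0,x')\in\mathbb K\oplus\mathbb K^r$. The CR hypersurface $P:=\{Q=1\}$ is homogeneous under a group $N$ that commutes with the flow $x\mapsto xe^{it}$. The groups and the quotients $X$ of $P$ by the flow are:

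| $N$ | $SU_{r+1}$ | $SU_{r,1}$ | $Sp_{r+1}$ | $Sp_{r,1}$ |
|---|---|---|---|---|
| $X$ | $\mathbb{CP}^r$ | $\mathbb B^r$ | $\mathbb{CP}^{2r+1}$ | $\mathcal D^{2r+1}:=\{Q>0\}\subset\mathbb{CP}^{2r+1}$ |

For $X=\mathbb B^r$ we replace $P$ and $N$ by their universal covers.

Let $(F,A)$ be any pair, where $F$ may be a point. Let $\varphi_t$ be a one-parameter group of automorphisms of $F$ commuting with $A$. If $X=\mathbb B^r$, we require the subgroup of $\operatorname{Aut}(F)$ generated by $A$ and $\varphi_{2\pi}$ to act properly. In the other cases we require $\varphi_{2\pi}=\mathrm{id}$. Set
$$M:=(P\times F)\big/\{(xe^{it},q)\sim(x,\varphi_tq)\},$$
and let $G$ be the group induced by $N\times A$.

The tangent space of $M$ is the sum of $TF$ and the complex tangent space of $P$, which defines $J$. This structure is integrable, since $T^{0,1}P$, $T^{0,1}F$ and the generator of the equivalence relation span an involutive bundle. The projection $M\to X$ is holomorphic.

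Suppose that $X=\mathbb{CP}^\ell$. Let $D$ be a union of components of the fixed point set of $\varphi$. Assume that near each point of $D$ there are coordinates $(w,y)$, $w\in\mathbb C$, in which $\varphi_t(w,y)=(e^{it}w,y)$. The map $[x,(w,y)]\mapsto(xw,y)$ identifies the corresponding part of $M$ with the blow-up along $\{0\}\times\mathbb C^{n-\ell-1}$ of an open subset of $\mathbb C^{\ell+1}\times\mathbb C^{n-\ell-1}$. Hence $X\times D$ can be blown down to $D$, and $G$ acts on the resulting manifold. We call it a *blow-down* of the twisted product.

**(B) Flat twisted products.** Let $\mathcal H:=\mathbb K^r\times\operatorname{Im}\mathbb K$ be the Heisenberg group, with product
$$(u,a)(v,b)=\bigl(u+v,\ a+b+\tfrac12\operatorname{Im}\langle u,v\rangle\bigr).$$
Let $\operatorname{Im}\mathbb K$ act on a connected complex manifold $F$ by automorphisms $\varphi_a$, and put $\zeta_q(a):=\frac d{dt}\varphi_{ta}(q)|_{t=0}$. Let $\sigma$ be a smooth map from $F$ to $\mathbb S:=\{a\in\mathbb K:a^2=-1\}$. Give the space $\sigma(q)^\perp\subset\operatorname{Im}\mathbb K$ the complex structure $a\mapsto a\sigma(q)$. We require that for all $q$
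$$d\sigma_q:T_qF\to\sigma(q)^\perp\quad\text{and}\quad\zeta_q:\sigma(q)^\perp\to T_qF\quad\text{be complex linear.}\tag{3.1}$$
For $\mathbb K=\mathbb C$ this condition is void, and we take $\sigma\equiv i$.

Let $A\subset\mathbb K^*\times\operatorname{Aut}(F)$ be a connected Lie group that acts properly on $F$ and contains all $(1,\varphi_a)$. We require its elements $(\lambda,f)$ to satisfy
$$f\varphi_af^{-1}=\varphi_{\lambda a\bar\lambda},\qquad\sigma\circ f=\lambda\sigma\lambda^{-1}.\tag{3.2}$$
On $M:=\mathcal H\times_{\operatorname{Im}\mathbb K}F$ take the $\mathcal H$-invariant almost complex structure that extends the structure of $F$ and satisfies
$$J(vq)=(v\sigma(q))q,\qquad v\in\mathbb K^r,\ q\in F.\tag{3.3}$$
Let $S_0$ be $SU_r$ or $Sp_r$, according as $\mathbb K$ is $\mathbb C$ or $\mathbb H$. The group $G$ is generated by $\mathcal H$ and the maps
$$[(v,a),q]\mapsto[(Uv\bar\lambda,\lambda a\bar\lambda),f(q)],\qquad U\in S_0,\ (\lambda,f)\in A.$$
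By (3.2) these maps are well defined and preserve $J$. The integrability of $J$ is a special case of the next lemma.

**Lemma 3.1.** *Let $K$ be a closed subgroup of a Lie group $N$, with $\mathfrak n=\mathfrak k\oplus V$, where $V=\mathbb K^r$ is $\operatorname{Ad}(K)$-invariant and $[V,V]\subset\mathfrak k$. Let $K$ act by automorphisms on a complex manifold $F$, so that $[u,v]q=\zeta_q(\operatorname{Im}\langle u,v\rangle)$ for linear maps $\zeta_q$. An $N$-invariant almost complex structure on $N\times_KF$ that extends the structure of $F$ and satisfies (3.3) is integrable if and only if (3.1) holds.*

**Proof:** Integrability means that the preimage of $T^{0,1}$ in $N\times F$ is involutive. This preimage is spanned by three kinds of fields: those tangent to the $K$-orbits, which preserve it automatically; sections of $T^{0,1}F$; and the $N$-invariant fields $\hat v:=v+\sqrt{-1}\,v\sigma(q)$.

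For a vector field $Y$ on $F$ we have
$$[Y+\sqrt{-1}JY,\hat v]=-v\,d\sigma(JY)+\sqrt{-1}\,v\,d\sigma(Y).$$
This lies in the preimage for all $v$ exactly when $d\sigma(JY)=d\sigma(Y)\sigma$.

Next, let $c:=\langle u,v\rangle$, and let $a$ be its component in $\sigma(q)^\perp$. Then $c+\sigma c\sigma=2a$ and $c\sigma-\sigma c=2a\sigma$. Hence $[\hat u,\hat v]$ projects at $(1,q)$ to $2\zeta_q(a)+2\sqrt{-1}\,\zeta_q(a\sigma)$. This vector is of type $(0,1)$ exactly when $\zeta_q(a\sigma)=J\zeta_q(a)$. $\square$

**Proposition 3.2.** *Twisted products and their blow-downs are pairs. In case (A), $d_G=\dim N+\dim A$. In case (B), $d_G=\dim S_0+2m+\dim A$.*

**Proof:** Give $G$ the Lie structure of a quotient of $N\times A$ or of $\mathcal H\rtimes(S_0\times A)$. It acts transitively on the base $X$ or $\mathbb K^r$, so $M=G\times_{G_o}F$, where $G_o$ is the stabilizer of a point of the base. Hence $G$ acts properly on $M$ if and only if $G_o$ acts properly on $F$. The latter can be tested on any closed cocompact subgroup $G_1\subset G_o$.

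In case (B), $G_o$ is a quotient of $S_0\times A$ by a finite group. This gives both assertions.

In case (A), the kernel of the action is a discrete subgroup of $Z(N)\times A$, where $Z(N)$ is the centre. The image of $Z(N)\times A$ is closed and cocompact in $G_o$. It contains an open subgroup $G_1$ of finite index that acts effectively on $F$: this is $A$ if $X\ne\mathbb B^r$, and the group generated by $A$ and $\varphi_{2\pi}$ if $X=\mathbb B^r$. So the properness requirements in (A) are both sufficient and necessary.

Finally, a blow-down map is proper, surjective and equivariant. The action on its source is therefore proper if and only if the action on its target is. $\square$

**THEOREM 3.3.** *If $H$ has a block $(W,S)$, then $(M,G)$ is equivalent to a twisted product of rank $m=\dim W$ or to a blow-down of one.*

**Proof:** Let $\mathbb K$ be the commutant of $S$ on the real vector space $W$. It is $\mathbb H$ if $S=Sp(W)$, which includes $S=SU_2$, and $\mathbb C$ otherwise. When $W$ is identified with $\mathbb K^r$, every $S$-invariant skew form on it is a linear function of $\operatorname{Im}\langle u,v\rangle$.

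**Step 1. An ideal of $\mathfrak g$.** Since $S$ acts trivially on the normal space of $Gp$, we have $W\subset T_p(Gp)$. Hence, as an $S$-module,
$$\mathfrak g=\mathfrak l\oplus V,\qquad\mathfrak l=\mathfrak s+\mathfrak c,\qquad V\simeq W,\qquad Vp=W,$$
where $\mathfrak c$ is the centralizer of $\mathfrak s$.

Choose $\varepsilon\in S$ acting on $W$ as a scalar other than $1$. Then $\mathfrak l$ and $V$ are the kernel and the image of $\operatorname{Ad}(\varepsilon)-1$, so $[\mathfrak l,V]\subset V$. Since $\mathfrak lp\subset W^\perp$, Lemma 2.1 gives $\mathfrak k:=[V,V]\subset\mathfrak l$. Consequently $\mathfrak k$ is an ideal of $\mathfrak l$, and $\mathfrak n:=\mathfrak k\oplus V$ is an ideal of $\mathfrak g$. Let $L\subset G$ be the connected subgroup with Lie algebra $\mathfrak l$.

**Step 2. The structure of $\mathfrak n$.** Consider the $L$-invariant tensor $R(u,v)w:=[[u,v],w]$ on $V$.

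*Flat case: $R=0$.* Here $\mathfrak k$ is central in $\mathfrak n$. Since $\mathfrak s$ acts faithfully on $V$, we have $[\mathfrak s,\mathfrak k]\subset\mathfrak s\cap\mathfrak k=0$. Thus $[u,v]$ is a linear function of $\operatorname{Im}\langle u,v\rangle$, and $\mathfrak n$ is a quotient of the Lie algebra of $\mathcal H$. We put $N:=\mathcal H$ and $K:=\operatorname{Im}\mathbb K$.

*Semisimple case: $R\ne0$.* The algebra $\mathfrak l$ acts on $V$ through $\mathfrak s+\mathbb K$, so $L$ acts by similarities. They preserve $R\neq0$ and are therefore isometries. The kernel $\mathfrak k_0$ of the action of $\mathfrak k$ on $V$ is central in $\mathfrak n$, and $\mathfrak n/\mathfrak k_0$ is the transvection algebra of a non-flat simply connected Riemannian symmetric space $Y$ with $T_oY=V$.

The group $S$ acts on $Y$ by isometries, transitively on the directions at $o$. So $Y$ is irreducible of rank one. It follows that $\mathfrak n/\mathfrak k_0$ is semisimple and that $\mathfrak k/\mathfrak k_0$ is the full isotropy algebra of $Y$. The latter therefore contains $\mathfrak s|_V$, and contains it as an ideal. Further, $\mathfrak n$ is perfect because $[\mathfrak k,V]=V$. Central extensions of semisimple algebras split, so $\mathfrak k_0=0$.

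The isotropy algebras of rank one symmetric spaces of dimension $2m$ are $\mathfrak{so}_{2m}$, $\mathfrak u_m$, $\mathfrak{sp}_{m/2}\oplus\mathfrak{sp}_1$ and $\mathfrak{spin}_9$. Only the second and the third can have $\mathfrak s$ as an ideal; they include $\mathfrak{so}_2$ and $\mathfrak{so}_4$. Hence $\mathfrak n$ is the Lie algebra of one of the four simply connected groups $N$ in (A), of rank $m$ in our sense, and $V$ consists of the matrices
$$\begin{pmatrix}0&\mp v^*\\ v&0\end{pmatrix}.$$
If $m\ge2$, then $\mathfrak s$ is simple and $0\ne[\mathfrak s,\mathfrak k]\subset\mathfrak s\cap\mathfrak k$. So $\mathfrak s\subset\mathfrak k$, and we may take $\mathfrak s$ to be the lower right block. Let $K\subset N$ be the connected subgroup with Lie algebra $\mathfrak k$. Finally, $\mathfrak g=\mathfrak n\oplus\mathfrak a$, where $\mathfrak a$ is the centralizer of $\mathfrak n$. We have $\mathfrak a\subset\mathfrak l$, because $(\operatorname{Ad}(\varepsilon)-1)\mathfrak a\subset\mathfrak a\cap V=0$.

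In both cases $N$ acts on $M$ through a normal subgroup of $G$, and $G$ is the product of this subgroup and $L$.

**Step 3. The fixed point set of $S$.** Let $E$ be the component through $p$ of the fixed point set of $S$. It is an $L$-invariant closed complex submanifold. For $q\in E$ we have $T_qM=T_qE\oplus W_q$, with $W_q\simeq W$ as an $S$-module. Let $\Sigma$ be the fixed point set of $N$. It is a $G$-invariant analytic set not containing $p$, so $M^*:=M\setminus\Sigma$ and $E^*:=E\setminus\Sigma$ are connected.

For $q\in E$ the map $v\mapsto vq$ is $S$-equivariant, so it is either zero or an isomorphism $V\to W_q$. Since $V$ generates $\mathfrak n$, it is zero only for $q\in\Sigma$. Therefore
$$\Phi:N\times_KE^*\to M^*,\qquad[g,q]\mapsto gq,$$
is a local diffeomorphism.

The set $NE=GE$ is closed. Indeed, let $x$ lie in its closure, and take a slice at $x$ that is a ball with a linear $G_x$-action. The slice contains a point $gq$ with $q\in E$. Then $gSg^{-1}\subset G_x$ fixes the segment from $x$ to $gq$, so $x\in gE$.

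Thus $NE^*$ is open and closed in $M^*$, and $\Phi$ is onto. It also follows that $NE=M$, and hence $\Sigma\subset E$.

**Step 4. The map $\Phi$ is injective.** Let $g\in N$ and $q,gq\in E^*$. We must show that $g\in K$. We have $(\operatorname{Ad}(\varepsilon)-1)\mathfrak g_q\subset\mathfrak g_q\cap V=0$, so
$$\operatorname{Ad}(g^{-1})\mathfrak s\subset\mathfrak g_q\subset\mathfrak l.\tag{3.4}$$
In the flat case write $g=(v,a)$. Taking $V$-components in (3.4) gives $[v,\mathfrak s]=0$, so $v=0$.

In the semisimple case (3.4) says that the projection of $\mathfrak s$ to $\mathfrak n$ vanishes at the point $go\in Y=N/K$. The group generated by this projection is transitive on every distance sphere centred at $o$. If $go\ne o$, some such sphere of positive radius is a single point. This happens only when $Y=S^{2m}$ and $go$ is the antipode of $o$.

In that situation $g$ acts as $\operatorname{diag}(-1,B)\in SO_{2m+1}$. So $\operatorname{Ad}(g)$ preserves $V$ and acts on it as $-B$, reversing orientation. On the other hand, the complex structure of $W_q\simeq V$ orients $V$, and this orientation does not depend on $q$ because $E^*$ is connected. Since $dg:W_q\to W_{gq}$ is complex linear, $\operatorname{Ad}(g)$ preserves the orientation. This contradiction shows that $\Phi$ is a diffeomorphism.

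**Step 5. The complex structure of $M^*$.** On $W_q$ the operator $J$ commutes with $S$. So (3.3) holds for a smooth map $\sigma:E^*\to\mathbb S$. Also, $[u,v]q$ is an $S$-invariant skew form with values in $T_qE$, so it equals $\zeta_q(\operatorname{Im}\langle u,v\rangle)$ for a linear map $\zeta_q$. By Lemma 3.1, condition (3.1) holds on $E^*$.

In the flat case this identifies $M^*$ with the manifold in (B) with fibre $E^*$. If $\mathbb K=\mathbb C$, we choose the identification $V=\mathbb C^r$ so that $\sigma\equiv i$.

Let $\mathfrak n$ be $\mathfrak{su}_{m+1}$ or $\mathfrak{su}_{m,1}$. We claim that $\sigma\equiv\pm i$, where $i$ is the standard complex structure of $V=\mathbb C^m$. This needs proof only for $m=2$, when $\mathbb K=\mathbb H$. Let $Z$ span the centre of $\mathfrak k$. Up to a non-zero constant, $\zeta_q(a)$ is $Zq$ times the $i$-component of $a$. This map has real rank at most one, so by (3.1) it vanishes on $\sigma(q)^\perp$. Hence $\sigma(q)=\pm i$ or $Zq=0$. If $Zq=0$, then $Z$ acts complex linearly on $W_q$, so $\sigma(q)$ commutes with $i$. The claim follows.

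Applying complex conjugation to $N$ if necessary, we get $\sigma\equiv i$. The subgroup $SU_m\subset K$ acts trivially on $E$, and $P=N/SU_m$. So $M^*$ is the manifold in (A) with fibre $F^*:=E^*$, the flow $\varphi$ being the action of $K/SU_m$.

Let $\mathfrak n$ be $\mathfrak{sp}_{r+1}$ or $\mathfrak{sp}_{r,1}$. Now $K=Sp_1\times Sp_r$. We have $\sigma(\lambda q)=\lambda\sigma(q)\lambda^{-1}$ for $\lambda\in Sp_1$, and $\zeta_q(a)=\mp2aq$ for $a\in\mathfrak{sp}_1$. Thus $\sigma$ is an equivariant holomorphic submersion onto $\mathbb S\simeq\mathbb{CP}^1$. Its fibre $F^*:=\sigma^{-1}(i)$ is a complex submanifold, connected because $\mathbb S$ is simply connected. Therefore
$$M^*=N\times_{U_1\times Sp_r}F^*=P\times_{U_1}F^*.$$
The complex tangent space of $P$ at $(1,0)$ is $i^\perp\oplus V$. By (3.1) and (3.3), at points of $F^*$ the structure $J$ acts on both summands as right multiplication by $i$. So $M^*$ is again the manifold in (A) with fibre $F^*$.

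**Step 6. The set $\Sigma$.** Suppose that $x\in\Sigma$. Then $\mathfrak s+\mathfrak n\subset\mathfrak g_x$ is a compact Lie algebra. Such an algebra has no non-central nilpotent ideals and no non-compact simple ideals. Hence $N$ is $SU_{m+1}$ or $Sp_{r+1}$, and $X=\mathbb{CP}^\ell$.

Let $\mathcal U$ be the normal space of $\Sigma$ at $x$. It has no non-zero $N$-fixed vectors, and $\mathcal U=W_x\oplus\mathcal U^S$. The map
$$\mathcal U^S\to\operatorname{Hom}_S(V,W_x)\simeq\mathbb K,\qquad e\mapsto(v\mapsto ve),$$
is injective, because $V$ generates $\mathfrak n$. So $\dim_{\mathbb C}\mathcal U\le m+\dim_{\mathbb C}\mathbb K$. This forces $\mathcal U$ to be the standard representation $\mathbb C^{\ell+1}$ of $N$ or its dual.

Linearize the $N$-action near $x$ in holomorphic coordinates $(e,y)\in\mathcal U\times T_x\Sigma$. The projection $\pi:M^*\to X$ is holomorphic and equivariant. Hence the line $\pi(e,y)\subset\mathbb C^{\ell+1}$ is invariant under the annihilator of $e$ in $\mathfrak n^{\mathbb C}$. If $\mathcal U$ is the dual representation of $SU_{m+1}$ with $m\ge2$, there is no such line. If $\mathcal U$ is standard, the only such line is $\mathbb Ce$. Thus $\pi(e,y)=[e]$.

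It follows that $\pi$ extends to an equivariant holomorphic submersion on the blow-up $\hat M$ of $M$ along $\Sigma$. Let $F$ be the fibre containing $F^*$; the subset $F^*$ is dense in it. By equivariance $\hat M=P\times_{U_1}F$, and by continuity its complex structure is the one in (A). Near $D:=F\setminus F^*$ the flow is $(w,y)\mapsto(e^{it}w,y)$. So $M$ is a blow-down of the kind described in (A).

If $\Sigma$ is empty, put $F:=F^*$ in the semisimple case and $F:=E$ in the flat case.

**Step 7. The group.** In the semisimple case let $A$ be the identity component of the centralizer of $N$ in $G$. It is closed, lies in $L$ and preserves $\sigma$, so it preserves $F$. It acts on $F$ properly, and effectively because $N$ moves $F$ to every other fibre. The group $G$ is induced by $N\times A$. The additional requirement for $X=\mathbb B^r$ was shown to be necessary in the proof of Proposition 3.2.

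In the flat case let $A$ be the identity component of the centralizer of $S$. It is closed and contains the image of $K$. Each of its elements acts on $V$ by $v\mapsto v\bar\lambda$ for some $\lambda\in\mathbb K^*$, and on $F$ by an automorphism $f$. The element is determined by $(\lambda,f)$, since $M=\exp(V)F$. The relations (3.2) hold because the element preserves the bracket and $J$. Finally, $G$ is generated by $N$, $S$ and $A$, and $S\subset A$ when $S=U_1$. So $G$ is the group in (B). $\square$

We can now state the main result.

**THEOREM 3.4.** *Let $n\ge2$ and $d_G\ge n(n+1)/2+3$. Then $(M,G)$ is equivalent to a symmetric pair, an exceptional pair, a twisted product, or a blow-down of a twisted product. For every $n\ge2$ there is a pair with $d_G=n(n+1)/2+2$ that is of none of these kinds.*

**Proof:** The first assertion follows from Proposition 1.1 and Theorems 2.3, 2.4 and 3.3. For the second, consider the following homogeneous pairs, where $t,t'\in U_1$.

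| $n$ | $M$ | $G$ | $H$ |
|---|---|---|---|
| $2$ | $\mathbb B^1\times\mathbb C$ (Example (ix) of [IK3]) | $SU_{1,1}\ltimes\mathbb R^2$ | $\{\operatorname{diag}(t^2,t)\}$ |
| $3$ | full flags in $\mathbb C^3$ | $PSU_3$ | $\{\operatorname{diag}(t,t',tt')\}$ |
| $\ge4$ | $\{z\in\mathbb C^{n+1}\setminus\{0\}:\sum z_k^2=0\}$ | $\mathbb C^*\cdot SO_{n+1}(\mathbb R)$ | $U_1\cdot SO_{n-1}(\mathbb R)\times\{1\}$ |

None of these groups is the group of an $n$-dimensional symmetric or exceptional pair. Homogeneity excludes non-trivial blow-downs. The groups $H$ have no blocks, whereas a twisted product of rank at least 2 has the block $\mathbb K^r$.

For a twisted product of rank 1, either $\mathfrak g$ has a 3-dimensional simple ideal, or there is an equivariant submersion $M\to\mathbb C$ with $G$ acting on $\mathbb C$ by complex affine maps. The three algebras have no such ideals. The submersion would be constant on the orbits of $[G,G]$, which is impossible because these orbits have real codimension at most one. $\square$

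## 4. Explicit Classification

We first fix notation for Riemann surfaces. Let $\Gamma\subset\mathbb C$ be a discrete subgroup, and let $I\subset\mathbb R$ be an open interval such that $\{\operatorname{Im}w\in I\}$ is $\Gamma$-invariant. A *strip surface* is
$$F=\{\operatorname{Im}w\in I\}/\Gamma$$
with the flow $w\mapsto w+t$. If $\Gamma=c\mathbb Z$ with $c>0$, we may also adjoin either or both of the points $w=\pm i\infty$, provided $I$ is unbounded in the corresponding direction. The local coordinates there are $e^{\pm2\pi iw/c}$. Put $\mathcal T:=\mathbb C/\Gamma$ if $F=\mathbb C/\Gamma$. Otherwise $\Gamma\subset\mathbb R$, and we put $\mathcal T:=\mathbb R/\Gamma$.

The Riemann surfaces with non-discrete automorphism group are $\mathbb{CP}^1$, $\mathbb C$, $\mathbb C^*$, the disc, the punctured disc, annuli and tori [FK]. Their automorphism groups show that a surface with a non-trivial flow preserving a Hermitian metric is a strip surface. They also give the one-dimensional pairs $(F,A)$:

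- for $\dim A=0$, any surface;
- for $\dim A=1$, a strip surface whose flow is a closed subgroup of $\mathcal T$;
- for $\dim A=2$, $\mathbb C/\Gamma$ with its translations, or a half-plane with its affine group;
- for $\dim A=3$, the one-dimensional space forms.

Here a *space form* is $\mathbb B^k$, $\mathbb C^k$ or $\mathbb{CP}^k$ with its group of holomorphic isometries.

**Lemma 4.1.** *Let a connected group of automorphisms of a strip surface normalize the flow and preserve a Hermitian metric. Then either the group lies in $\mathcal T$, or, after a shift of $w$, we have $F=\{\pm\operatorname{Im}w>0\}$ and the group consists of maps $cw+\tau$ with $c>0$, $\tau\in\mathbb R$.*

**Proof:** Each element multiplies $\partial/\partial w$ by some $c>0$, so it has the form $cw+\tau$. Its derivative at any fixed point has modulus one. If $c\equiv1$, a non-real $\tau$ is therefore possible only when $I=\mathbb R$ and no point is adjoined. If $c\not\equiv1$, then $\Gamma=0$, and $I$ is a proper interval invariant under a non-trivial dilation. $\square$

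Let $n\ge2$. Consider three manifolds, each with a holomorphic $\mathbb C$-action and a function $\rho$ satisfying $\rho(\tau\cdot x)=\rho(x)+\operatorname{Im}\tau$.

| manifold | action of $\tau\in\mathbb C$ | $\rho$ |
|---|---|---|
| $\Omega_+=\mathbb C^n\setminus\{0\}$ | $z\mapsto e^{i\tau}z$ | $-\ln\lvert z\rvert$ |
| $\Omega_-=\mathbb B^{n-1}\times\mathbb C$ | $(z,w)\mapsto(z,w+\tau)$ | $\operatorname{Im}w-\frac12\ln(1-\lvert z\rvert^2)$ |
| $\Omega_0=\mathbb C^{n-1}\times\mathbb C$ | $(z,w)\mapsto(z,w+\tau)$ | $\operatorname{Im}w+\lvert z\rvert^2$ |

For a strip surface $F$ set $\Omega_*(F):=\rho^{-1}(I)/\Gamma$, assuming $2\pi\in\Gamma$ in the case of $\Omega_+$. If $F$ contains $i\infty$ or $-i\infty$, we adjoin the zero section or the infinity section, respectively, of the $\mathbb C^*$-bundle $\Omega_*/\Gamma\to\Omega_*/\mathbb C$.

We now list the examples.

**(i)** The product of the space form $\mathbb{CP}^{n-1}$ or $\mathbb B^{n-1}$ with a one-dimensional pair $(F,A)$.

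**(ii)** $M=\mathbb C^{n-1}\times F$, and $G$ consists of the maps
$$(z,q)\mapsto(\lambda Uz+b,f(q)),\qquad U\in SU_{n-1},\ b\in\mathbb C^{n-1},\ (\lambda,f)\in A.$$
Here $(F,A')$ is a one-dimensional pair and $\chi:A'\to\mathbb C^*$ is a continuous homomorphism. The group $A\subset\mathbb C^*\times A'$ is either $\{|\lambda|=|\chi(f)|\}$ or the identity component of $\{\lambda^l=\chi(f)\}$ for some $l\in\mathbb N$.

**(iii)** $M=\Omega_+(F)$, and $G$ is generated by $SU_n$ and a closed connected subgroup $A\subset\mathcal T$. If $\Gamma=2\pi\mathbb Z$ and $i\infty\in F$, the zero section may be blown down to the origin of $\mathbb C^n$.

**(iv)** $M=\Omega_-(F)$, and $G$ consists of the maps
$$(z,w)\mapsto\Bigl(\frac{Bz+b}{cz+d},\ w-i\ln(cz+d)+\tau\Bigr),\qquad\begin{pmatrix}B&b\\c&d\end{pmatrix}\in SU_{n-1,1},\ \tau\in A,$$
with all branches of the logarithm allowed. Here $A\subset\mathcal T$ is a closed connected subgroup for which $A+2\pi\mathbb Z$ is closed.

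**(v)** $M=\Omega_0(F)$, and $G$ consists of the maps
$$(z,w)\mapsto\bigl(\lambda Uz+b,\ |\lambda|^2w-2i\langle b,\lambda Uz\rangle-i|b|^2+\tau\bigr),$$
with $U\in SU_{n-1}$, $b\in\mathbb C^{n-1}$, $(\lambda,\tau)\in A$. There are two possibilities:

- $A$ is a closed connected subgroup of $U_1\times\mathcal T$ containing $(1,t)$ for all real $t$;
- $F=\{\pm\operatorname{Im}w>0\}$ and $A=\Lambda\ltimes\mathbb R$, where $\Lambda$ is $\mathbb C^*$ or $\{e^{(1+i\alpha)t}:t\in\mathbb R\}$ with $\alpha\in\mathbb R$.

We have $d_G=n^2-1+\dim A$ in (i), (iii), (iv), and $d_G=n^2-2+\dim A$ in (ii), (v). In the remaining examples $n=2r+1$.

**(vi)** Examples (ii) and (v) with $SU_{n-1}$ replaced by $Sp_r$. Here $d_G=2r^2+5r+\dim A$.

**(vii)** $M=\mathbb C^{2r}\times\mathbb C/\Gamma$ and, for a fixed $\beta\in\mathbb C$, the group $G$ consists of the maps
$$(z,w)\mapsto\bigl(Uz+b,\ w+\omega(b,Uz)+\beta\langle b,Uz\rangle+c\bigr),\qquad U\in Sp_r,\ b\in\mathbb C^{2r},\ c\in\mathbb C.$$
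Here $\omega$ is the complex symplectic form, $\langle\cdot,\cdot\rangle$ is the Hermitian form on $\mathbb C^{2r}$, and $d_G=2r^2+5r+2$. If $\beta=0$ and $\Gamma=0$, one may also adjoin the maps $(z,w)\mapsto(\lambda z,\lambda^2w)$ with $|\lambda|=1$.

**(viii)** Regard $\mathbb{CP}^n$ as the space of complex lines in $\mathbb H\oplus\mathbb H^r$. The map $[x_0:x']\mapsto x_0ix_0^{-1}$ makes $\{x_0\ne0\}$ a holomorphic vector bundle over $\mathbb S\simeq\mathbb{CP}^1$. Let $M$ be its pull-back under a non-constant holomorphic map $\sigma$ from a Riemann surface $F$ to $\mathbb S$. The group $G$ consists of the maps
$$(q,[x_0:x'])\mapsto\bigl(f(q),[\bar\lambda^{-1}x_0:Ux'+bx_0]\bigr),\qquad U\in Sp_r,\ b\in\mathbb H^r,\ (\lambda,f)\in A,$$
and $d_G=2r^2+5r+\dim A$. There are three possibilities:

- $A$ is trivial.
- $F$ is a strip surface with $\alpha\Gamma\subset2\pi\mathbb Z$ for some $\alpha\in\mathbb R^*$, $\sigma=e^{i\alpha w}$, and $A=\{(e^{(\gamma+i\alpha/2)t},\,w\mapsto w+t):t\in\mathbb R\}$. Here $\gamma\in\mathbb R$, with $\gamma=0$ if $\Gamma\ne0$. The coordinate on $\mathbb S$ is one in which conjugation by $e^{i\theta}$ is multiplication by $e^{2i\theta}$.
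- $F=\mathbb S$, $\sigma=\mathrm{id}$ and $A=Sp_1$.

**(ix)** $(\mathbb{CP}^n,Sp_{r+1}/\{\pm1\})$ and $(\mathcal D^n,Sp_{r,1}/\{\pm1\})$. Here $d_G=2r^2+5r+3$.

**Proposition 4.2.** *The twisted products of rank $n-1$ and their blow-downs are exactly the pairs (i)–(ix).*

**Proof:** In construction (A) with $\mathbb K=\mathbb H$ the fibre is a point, which gives (ix). In all other cases $F$ is a Riemann surface. Both $\varphi$ and $A$ are induced on $F$ by elements of $G$, so they preserve a Hermitian metric.

**Case 1.** *Suppose that $\mathbb K=\mathbb C$ and $\varphi$ is trivial.* Construction (A) gives (i). In (B), the kernel of $A\to\operatorname{Aut}(F)$ is a compact subgroup of $\mathbb C^*$. It is $U_1$ or a finite cyclic group, which gives (ii).

**Case 2.** *Suppose that $\mathbb K=\mathbb C$ and $\varphi$ is non-trivial.* Then $F$ is a strip surface. The hypersurface $\{\rho=0\}$ in $\Omega_\pm$ is $P$; for $\Omega_-$ use the covering $(z,w)\mapsto e^{iw}(1,z)$ of $\{Q>0\}$. In $\Omega_0$ this hypersurface is a simply transitive orbit of $\mathcal H$, where $(v,it)$ acts as in (v) with $\lambda=1$, $U=\mathrm{id}$, $b=v/2$, $\tau=t$.

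In each case $[x,w]\mapsto w\cdot x$ is an equivariant biholomorphism of the twisted product onto $\Omega_*(F)$. Lemma 4.1 now gives (iii), (iv) and (v). The flow has the form $e^{it}w$ at a fixed point only if the point is $i\infty$ and $\Gamma=2\pi\mathbb Z$. This accounts for the blow-downs.

**Case 3.** *Suppose that $\mathbb K=\mathbb H$ and $\sigma$ is constant.* Multiplying $\mathbb H^r$ by a unit quaternion, we may assume $\sigma\equiv i$. Then $\lambda\in\mathbb C^*$ by (3.2). If $\zeta$ vanishes identically on $i^\perp$, the data are those of Cases 1 and 2, and we obtain (vi).

Otherwise, by (3.1), $i^\perp\simeq\mathbb C$ acts on $F$ holomorphically, isometrically and non-trivially. It has no fixed point: the derivative at such a point would be a holomorphic character of modulus one, hence trivial. So $F=\mathbb C/\Gamma$. The field $\zeta(i)$ commutes with the translations and is therefore constant.

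The quaternionic form on $\mathbb H^r=\mathbb C^{2r}$ is the sum of the Hermitian form and $j\omega$. So the groups in (vii) realize all such $\zeta$, up to rescaling $w$. By (3.2), an element of $A$ has $f(w)=\bar\lambda^2w+c$ and satisfies $\bar\lambda^2\beta=|\lambda|^2\beta$. Since $f$ is an isometry, $|\lambda|=1$. By connectedness, $\lambda\equiv1$ unless $\beta=0$ and $\Gamma=0$. This is (vii).

**Case 4.** *Suppose that $\sigma$ is non-constant.* The group $A$ acts on $\mathbb S$ by rotations. The identity component of the kernel of this action preserves the discrete fibres of $\sigma$. It thus consists of elements $(\lambda,\mathrm{id})$ with $\lambda>0$, and it is trivial by properness. Hence $\varphi$ is trivial and the Lie algebra of $A$ embeds in $\mathfrak{so}_3$. The substitution $v=x'x_0^{-1}$ identifies $M$ with the bundle in (viii).

If $\dim A=3$, then $A$ is compact and transitive on $F$. So $\sigma$ is a covering and hence an isomorphism.

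If $\dim A=1$, then $A$ makes $F$ a strip surface. After a conjugation in $\mathbb H$ we have $\lambda=e^{(\gamma+i\alpha/2)t}$ with $\alpha\ne0$. Then (3.2) gives $\sigma=e^{i\alpha w}$ after a shift of $w$. The action of $A$ is proper exactly when $\Gamma=0$ or $\gamma=0$. $\square$

**THEOREM 4.3.** *Let $n\ge3$ and $d_G\ge n^2-2n+6$. Then $(M,G)$ is symmetric, exceptional, or equivalent to one of the pairs (i)–(ix).*

**Proof:** We have $\dim H\ge(n-2)^2+2$. If $H$ is irreducible, Lemma 1.2 shows that its commutator subgroup is $SU_n$, $Sp_{n/2}$ or $SO_n(\mathbb R)$. The pair is then of type I or II.

If $H$ is reducible, the dimensions $n_i$ of the irreducible summands satisfy $\sum n_i^2\ge(n-2)^2+2$. This leaves the partitions $(n-2,1,1)$, $(3,3)$, $(n-2,2)$ with $n\ge4$, and $(n-1,1)$.

For the first two, $H$ is the full product of unitary groups, and Theorem 2.3 applies.

For $(n-2,2)$, the algebra $\mathfrak h'$ has codimension at most 2 in $\mathfrak{su}_{n-2}\oplus\mathfrak{su}_2$. Being compact and semisimple, it acts trivially on its orthogonal complement. The complement is then an ideal of dimension at most 2, hence zero. So $H\supset SU_{n-2}\times SU_2$, and Theorem 2.3 applies again.

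For $(n-1,1)$ we have $\dim\mathfrak h'\ge(n-2)^2$, which exceeds $\binom{n-1}2$ when $n\ge4$. By Lemma 1.2, $\mathfrak h'$ is then $\mathfrak{su}_{n-1}$ or $\mathfrak{sp}_{(n-1)/2}$. For $n=3$ it is $\mathfrak{su}_2$. So $H$ has a block of dimension $n-1$, and we conclude by Theorem 3.3 and Proposition 4.2. $\square$

Comparing dimensions for the groups $H$ in this proof and in (i)–(ix) gives the list for the first dimension below the range of [IK3].

**Corollary 4.4.** *For $n\ge3$, the pairs with $d_G=n^2$ are the following:*

- *(i), (iii), (iv) with $\dim A=1$, and (ii), (v) with $\dim A=2$;*
- *for $n=4$, the products of two 2-dimensional space forms;*
- *for $n=3$, the products of three 1-dimensional space forms, $(\mathbb C^3,SO_3(\mathbb R)\ltimes\mathbb C^3)$, the two exceptional pairs, and the pairs (vii) with $d_G=9$.*

The next corollary shows that in our range the homogeneity assumed in [I6] is automatic.

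**Corollary 4.5.** *A connected Kobayashi-hyperbolic manifold of dimension $n\ge4$ with $n^2-2n+6\le\dim\operatorname{Aut}(M)\le n^2-2$ is biholomorphic to a bounded symmetric domain.*

**Proof:** Apply Theorem 4.3 to $\operatorname{Aut}(M)^0$, which acts properly [Ka]. The manifolds in (i), (iii), (iv), (v) have automorphism groups of dimension at least $n^2-1$. Those in (ii), (vii), (viii), (ix) contain non-constant entire curves. The manifolds in (vi) already occur in (ii) and (v). So the pair is symmetric, and hyperbolicity excludes flat and compact factors. $\square$

**Remark 4.6.** The pair $(\mathcal D^3,Sp_{1,1}/\{\pm1\})$ in (ix) is the twistor space of real hyperbolic 4-space, and it has $d_G=10=n^2+1$. It is absent from the list in the November 2007 preprint of [IK3], where Case 1.2.2 retains only the compact form $Sp_2$. We make no claim about later versions of that paper.

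## 5. Two Low-Dimensional Cases

Let $\mathcal N$ be the group of upper triangular unipotent complex $3\times3$ matrices, on which the diagonal torus $T^2\subset PSU_3$ acts by conjugation. Consider the groups
$$PSU_3,\quad PSU_{2,1},\quad U_2\ltimes\mathbb C^2,\quad U_{1,1}\ltimes\mathbb C^2,\quad T^2\ltimes\mathcal N.\tag{5.1}$$
In each of them the diagonal compact torus $T$ has six roots, forming a system of type $A_2$. Every positive system defines an invariant complex structure on the quotient by $T$.

**THEOREM 5.1.** *A pair with $n=3$ and $d_G=8$ is equivalent to one of the following:*

*(a) a symmetric pair or one of the pairs (i)–(viii);*

*(b) a twisted product of rank 1 in which $A$ induces a 5-dimensional group $A'$ on the surface $F$;*

*(c) $(G/T,G)$, with $G$ as in (5.1) and the complex structure given by a positive system.*

The pairs $(F,A')$ in (b) are those classified in [IK3] for $n=2$.

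**Proof:** If $G$ is not transitive, then $H\subset U_2$ and $\dim H\ge3$. So $H$ has a block of dimension 2, which gives (a).

Let $G$ be transitive. Then $H$ is a 2-torus, with weights $\alpha_1,\alpha_2,\alpha_3$ on $T_pM$. If two weights are linearly dependent, the identity component of their common kernel gives a block of dimension 1. Theorem 3.3 then yields (b), since $\Sigma$ is empty.

Otherwise $\mathfrak g=\mathfrak h\oplus V_1\oplus V_2\oplus V_3$, where the real weight planes satisfy $[V_k,V_k]\subset\mathfrak h$. If there is no relation $\pm\alpha_1\pm\alpha_2\pm\alpha_3=0$, distinct planes commute and Lemma 2.2 applies. If $\alpha_1+\alpha_2+\alpha_3=0$, then $H$ contains the scalar $e^{2\pi i/3}$ and the pair is symmetric. So we may assume that the $\alpha_k$ form a positive system of type $A_2$.

Identify $V_k$ with $\mathbb Ce_k$ in such a way that the three weights add up to zero. Then $[xe_1,ye_2]=c_3\overline{xy}\,e_3$, and cyclically, for some $c\in\mathbb C^3$. The Jacobi identity gives
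$$[[xe_1,x'e_1],ye_2]=-c_2\bar c_3(x'\bar x-x\bar x')\,ye_2,$$
together with the analogous relations for the other indices. These relations determine the brackets $[V_k,V_k]$. Since $\mathfrak h$ acts by imaginary scalars, they also show that all $c_k\bar c_l$ are real.

Replacing each $e_k$ by $\mu_ke_k$ multiplies $c_k$ by $\overline{\mu_1\mu_2\mu_3}/|\mu_k|^2$. We can therefore arrange $c_k\in\{0,\pm1\}$. If $c=0$, Lemma 2.2 applies. Otherwise there are five possibilities for $c$, up to permutations and a common sign. The five groups (5.1) have pairwise non-isomorphic Lie algebras of this form, so they realize all the possibilities.

Each group in (5.1) acts effectively on its quotient by $T$, and this quotient is simply connected. So it is the universal cover of $M$. A deck transformation is given by an element of $N(T)/T$ that preserves the positive system, where $N(T)$ is the normalizer. In each of the five cases $N(T)/T$ embeds in the Weyl group of $A_2$. Hence the deck group is trivial, and we obtain (c). $\square$

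**THEOREM 5.2.** *Let $n=2$ and $d_G=4$. If $G$ is not transitive, the pair is equivalent to one of (i)–(v). The transitive pairs are exactly*
$$\bigl(\tilde G/\Delta,\ \tilde G/(\Delta\cap Z(\tilde G))\bigr),$$
*where $\tilde G$ is a simply connected 4-dimensional Lie group with a left-invariant complex structure $J$, and $\Delta$ is a discrete subgroup such that $\operatorname{Ad}(\Delta)$ is finite and commutes with $J$.*

**Proof:** In the non-transitive case $H$ has positive dimension and fixes a non-zero vector. So it has a block of dimension $1=n-1$, and Theorem 3.3 and Proposition 4.2 apply.

In the transitive case $G_p$ is finite, and we take for $\Delta$ its preimage in the universal cover $\tilde G$. Conversely, the action described in the statement is effective, holomorphic and transitive with finite isotropy, hence proper. $\square$

The left-invariant complex structures in Theorem 5.2 are classified in [Sa], [Sn], [O]. We do not enumerate the subgroups $\Delta$.
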